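\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\setlist[enumerate]{font=\normalfont}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
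\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Arbitrary complete Nevanlinna-Pick spaces]{Multiplier algebras of arbitrary complete Nevanlinna-Pick spaces: coextensions, $C^*$-envelopes and the role of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L55; Secondary 46E22, 47A13, 47A20}
\keywords{Multiplier algebra, Nevanlinna-Pick space, coextension, Leech factorization, boundary representation, hyperrigidity}

\begin{abstract}
We show that the completely contractive representations of an operator algebra all coextend to $*$-representations if and only if the algebra satisfies an approximate form of Leech's factorization theorem. This applies to the multiplier algebra of any irreducible complete Nevanlinna-Pick space and to its weak-$*$ closed quotients. For these algebras we also prove that the identity is a boundary representation, with the single exception of $H^\infty$ on the Hardy space. We then determine which theorems of Clou\^atre and Hartz on unitarily invariant spaces need their regularity hypothesis. The dilation theorem and the list of boundary representations do not. Hyperrigidity forces regularity. The characterization of the Nevanlinna-Pick property by coextensions holds without regularity in dimension at least two, and fails in dimension one.
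\end{abstract}

\maketitle

\section{Introduction}

Consider the disc algebra $A(\bD)$ acting on the Hardy space $H^2(\bD)$. By the theorems of Sz.-Nagy and Wold, a contraction on Hilbert space coextends to the direct sum of a multiple of the shift and a unitary operator. Hence a unital completely contractive representation of $A(\bD)$ is the compression of a $*$-representation of the Toeplitz algebra to a \emph{coinvariant} subspace, whereas general dilation theory only provides a semi-invariant one. At the same time, the Toeplitz algebra is larger than necessary, since the $C^*$-envelope of $A(\bD)$ is $C(\bT)$. On the Drury-Arveson space $H^2_d$ with $d\ge2$, the first phenomenon persists and the second does not \cite{MV,Arv98}. These examples led Clou\^atre and Hartz \cite{CH} to two questions about a unital algebra $\cA$ of multipliers.

\begin{question}\label{Q1}
When do all unital completely contractive representations of $\cA$ coextend to $*$-representations of $C^*(\cA)$?
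\end{question}

\begin{question}\label{Q2}
Which representations are boundary representations for $\cA$, and which $C^*$-algebra is its envelope?
\end{question}

If the coextensions in Question \ref{Q1} always exist, we say that $\cA$ has the \emph{coextension property}. The main theorem of \cite{CH} establishes this property for the norm closure $A(\cH)$ of the polynomials, when $\cH$ is a complete Nevanlinna-Pick space on the unit ball $\bB_d$ with a unitarily invariant kernel $k(z,w)=\sum_n a_n\langle z,w\rangle^n$. The same paper contains a dilation theorem, an answer to Question \ref{Q2} and a converse to the main theorem. These require $\cH$ to be \emph{regular}, that is, $a_n/a_{n+1}\to1$. The versions for quotients by homogeneous ideals also assume Arveson's essential normality conjecture, which has now been proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}.

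Our purpose is to dispense with symmetry and regularity. We first treat the full multiplier algebra of an arbitrary irreducible complete Nevanlinna-Pick space $\cH$. More generally, given a non-zero subspace $\cN\subset\cH$ which is coinvariant for all multipliers, we consider
\[
\cM_\cN=\{P_\cN M_f|_\cN: f\in\Mult(\cH)\}.
\]
In Section \ref{S:leech}, we answer Question \ref{Q1} (Theorem \ref{T:leech} and Corollary \ref{C:coext}). No weak-$*$ continuity is required of the representations.

\begin{theorem}\label{T:main1}
A unital operator algebra $\cA\subset B(\cH)$ has the coextension property if and only if, whenever $F$ and $G$ are matrices over $\cA$ with $GG^*\le FF^*$, there are contractive matrices $H_j$ over $\cA$ with $\|G-FH_j\|\to0$. In particular, $\cM_\cN$ has the coextension property for every irreducible complete Nevanlinna-Pick space $\cH$ and every non-zero coinvariant subspace $\cN$. This includes $\Mult(\cH)$ itself.
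\end{theorem}

The factorization needed for the second statement comes from Leech's theorem for complete Nevanlinna-Pick spaces, due to Ball, Trent and Vinnikov \cite{BTV}. In Section \ref{S:envelope}, we compute the $C^*$-envelopes of all these algebras.

\begin{theorem}\label{T:main2}
Let $\cH$ be an irreducible complete Nevanlinna-Pick space and let $\cN\subset\cH$ be a non-zero coinvariant subspace. Unless $\cM_\cN$ is unitarily equivalent to $H^\infty(\bD)$ acting on $H^2(\bD)$, the identity representation of $C^*(\cM_\cN)$ is a boundary representation for $\cM_\cN$, and hence $C^*_e(\cM_\cN)=C^*(\cM_\cN)$.
\end{theorem}

The closest earlier results are the following. Clou\^atre and Timko \cite{CT} studied this problem for regular unitarily invariant spaces. They obtained the conclusion under additional hypotheses, for instance when the support of the corresponding ideal has an isolated point in the ball. Kojin \cite{Kojin} showed that $C^*_e(\Mult(\cH))$ is commutative essentially only for the Hardy space.

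In Section \ref{S:ui}, we return to unitarily invariant spaces. For a homogeneous ideal $\cI$ of polynomials, let $S$ be the compression of $M_z$ to $\cH_\cI=\cH\ominus\cI$ and let $A(\cH_\cI)$ be the unital operator algebra that it generates. The remaining notation is explained in Subsection \ref{ss:ui}. The next statement combines Theorems \ref{T:dilation}, \ref{T:uep} and \ref{T:hyper}, and it is of interest already for $\cI=\{0\}$.

\begin{theorem}\label{T:main3}
Let $\cH$ be a unitarily invariant complete Nevanlinna-Pick space on $\bB_d$, not necessarily regular, and let $\cI$ be a proper homogeneous ideal.
\begin{enumerate}[(a)]
\item A commuting tuple $T$ annihilated by $\cI$ satisfies $1/k(T,T^*)\ge0$ if and only if it coextends to $S^{(\kappa)}\oplus U$, where $U$ is a spherical unitary annihilated by $\cI$.
\item If $\cH_\cI$ is not the Hardy space, then the boundary representations for $A(\cH_\cI)$ are the identity and, when $\sum a_n=\infty$, the evaluations at the points of $V(\cI)\cap\partial\bB_d$.
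\item If $\dim\cH_\cI=\infty$, then $A(\cH_\cI)$ is hyperrigid if and only if $\cH$ is regular, $\sum a_n=\infty$ and $\cH_\cI$ is not the Hardy space.
\end{enumerate}
\end{theorem}

For regular spaces this follows from \cite{CH} and \cite{BD,DFT}; see also \cite{CT}. Abadias, Bello and Yakubovich \cite{ABY} obtained models as in (a) for certain bounded kernels in one variable which need not be regular. We use \cite{BD,DFT} only for the ``if'' part of (c) with $\cI\ne\{0\}$.

Section \ref{S:nec} deals with the converse of the main theorem of \cite{CH}.

\begin{theorem}\label{T:main4}
Let $\cH$ be a unitarily invariant space on $\bB_d$ whose multipliers include the polynomials.
\begin{enumerate}[(a)]
\item Suppose that $d\ge2$, or that $d=1$ and $\inf_n a_n/a_{n+1}>0$. Then $A(\cH)$ has the coextension property if and only if $\cH$ is an irreducible complete Nevanlinna-Pick space.
\item For $d=1$, there is such a space $\cH$ without the complete Nevanlinna-Pick property for which both $A(\cH)$ and $\Mult(\cH)$ have the coextension property.
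\end{enumerate}
\end{theorem}

Part (a) extends \cite[Theorem 9.4]{CH}. In a related direction, McCullough and Trent \cite{MT11} proved that Leech factorization characterizes complete Nevanlinna-Pick kernels within a certain class, and Luo, McCullough and Tsikalas \cite{LMT} study a coextension property for pairs of kernels under regularity hypotheses.

Two matters are not settled here. We do not classify the boundary representations of $\cM_\cN$ other than the identity. Also, when $d=1$ and $\inf a_n/a_{n+1}=0$, Theorem \ref{T:main1} is the only exact criterion we have for the coextension property.

\section{Preliminaries on reproducing kernel Hilbert spaces}

\subsection{Nevanlinna-Pick spaces and their quotients}\label{ss:np}
We follow the terminology of \cite{AM02,CH}, and all function spaces are separable. Multipliers are identified with their multiplication operators. We write $k_y=k(\cdot,y)$, and $e\otimes e$ denotes the operator $h\mapsto\langle h,e\rangle e$.

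By the theorem of Agler and McCarthy \cite{AM00}, an irreducible complete Nevanlinna-Pick space is unitarily equivalent to a coinvariant subspace of $H^2_d$ for some $d\in\{1,2,\ldots,\infty\}$, in such a way that its multiplier algebra becomes the compression of $\Mult(H^2_d)$. When studying $\cM_\cN$, we may therefore assume that $\cN\subset H^2_d$. We write $\dot f$ for the compression of $f$ to $\cN$, and use the same notation for matrices. We need the following two results.

\begin{theorem}[Leech's theorem; \cite{BTV}, {\cite[Theorem 8.57]{AM02}}]\label{T:BTV}
Let $F$ and $G$ be operator-valued multipliers of $H^2_d$ with $GG^*\le FF^*$. Then $G=FH$ for a contractive operator-valued multiplier $H$.
\end{theorem}

\begin{theorem}[McCullough-Trent \cite{MT00}]\label{T:MT}
If $\cN\subset H^2_d$ is coinvariant, then $I-P_\cN=\Theta\Theta^*$ for a possibly infinite row $\Theta$ of multipliers.
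\end{theorem}

In particular, the multipliers which lie in $H^2_d\ominus\cN$ are dense in that space. Each of them compresses to $0$.

\subsection{The Fock space}\label{ss:fock}
Let $L_1,L_2,\ldots$ be the left creation operators on the full Fock space $\cF_d$, with the convention that $L_i=0$ for $i>d$. Let $\Omega$ be the vacuum vector. The weak-$*$ closed unital algebra $\fL_d$ generated by the $L_i$ is the commutant of the right creation operators \cite{DP99}. The space $H^2_d$ is the symmetric part of $\cF_d$ and is coinvariant for $\fL_d$. Compression maps $\fL_d$ onto $\Mult(H^2_d)$, and each matrix of multipliers has a preimage of the same norm \cite{AP,DP98}.

Suppose that $g\in\fL_d$ has no constant term, that is, $g^*\Omega=0$. Then $L_i^*g$ commutes with the right creation operators and so lies in $\fL_d$. For each $m$ we have
\begin{equation}\label{E:tail}
g=\sum_{i\le m}L_i(L_i^*g)+g_{(m)},\quad\text{where}\quad g_{(m)}=\Big(I-\sum_{i\le m}L_iL_i^*\Big)g\in\fL_d.
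\end{equation}
Observe that $g_{(m)}^*L_i=0$ for $i\le m$, and that $g_{(m)}^*\to0$ strongly.

\subsection{Unitarily invariant spaces and homogeneous ideals}\label{ss:ui}
Here $d$ is finite. A \emph{unitarily invariant space} on $\bB_d$ has a kernel $\sum a_n\langle z,w\rangle^n$ with $a_0=1$ and $a_n>0$. The monomials form an orthogonal basis, with $\|z^\alpha\|^{-2}=a_{|\alpha|}\binom{|\alpha|}{\alpha}$. Define $(b_n)$ by
\[
\sum_{n=0}^\infty a_nt^n=\Big(1-\sum_{n=1}^\infty b_nt^n\Big)^{-1}.
\]
The space is an irreducible complete Nevanlinna-Pick space exactly when all $b_n$ are non-negative \cite[Lemma 2.1]{CH}. As in \cite{CH}, the term \emph{unitarily invariant complete Nevanlinna-Pick space} also requires $\sum a_nt^n$ to have radius of convergence $1$. For such a space,
\begin{equation}\label{E:b}
b_1>0,\qquad \sum b_n\le1,\qquad \sum b_nt^n>1\quad\text{for all }t>1,
\end{equation}
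and $\sum b_n=1$ if and only if $\sum a_n=\infty$. For $\alpha\neq0$, put $q_\alpha=\big(b_{|\alpha|}\binom{|\alpha|}{\alpha}\big)^{1/2}z^\alpha$. For a commuting tuple $T$, the condition $1/k(T,T^*)\ge0$ means that $\sum_\alpha q_\alpha(T)q_\alpha(T)^*\le I$.

Let $\cI$ be a proper homogeneous ideal with zero set $V(\cI)$. Testing on kernel functions and then compressing to $\cH_\cI$ gives
\begin{equation}\label{E:defect}
I-\sum_\alpha q_\alpha(S)q_\alpha(S)^*=1\otimes1.
\end{equation}
By \cite[Theorem 8.2]{CH}, the assignment $\rho\mapsto\rho(S)$ identifies the unital completely contractive representations of $A(\cH_\cI)$ with the commuting tuples $T$ which are annihilated by $\cI$ and satisfy $1/k(T,T^*)\ge0$. We say that $\cH_\cI$ \emph{is the Hardy space} if $\cH=H^2_d$ and $\cI$ is the ideal of a line through the origin. A \emph{spherical unitary} is a tuple of commuting normal operators with $\sum U_jU_j^*=I$.

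\section{Preliminaries on dilations}

Operator algebras are unital and norm closed. From now on, a \emph{representation} of an operator algebra $\cA$ is a unital completely contractive homomorphism $\rho:\cA\to B(\cE)$, and we apply it entrywise to matrices. Suppose that $\sigma$ is a representation on $\cL\supset\cE$ whose compression to $\cE$ is $\rho$. We call $\sigma$ an \emph{extension} of $\rho$ if $\cE$ is invariant, and a \emph{coextension} if $\cE$ is coinvariant. It is \emph{trivial} if $\cE$ is reducing. By Arveson's dilation theorem, $\rho$ is the compression of a $*$-representation of any given $C^*$-algebra containing $\cA$ \cite[Corollary 7.7]{Paulsen}.

We say that $\rho$ has the \emph{unique extension property} if it has only one completely positive extension to $C^*(\cA)$, and this map is multiplicative. An irreducible $*$-representation whose restriction to $\cA$ has this property is a \emph{boundary representation}. The algebra is \emph{hyperrigid} if the restriction of every $*$-representation of $C^*(\cA)$ has it. We use the following known facts.

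\begin{enumerate}[(D1)]
\item If $\pi$ is a Stinespring dilation of a unital completely positive map $\psi$ into $B(\cE)$ and $\psi(aa^*)=\psi(a)\psi(a)^*$, then $\cE$ is coinvariant for $\pi(a)$ \cite{Agler}, \cite[Lemma 3.2]{CH}.
\item A representation has the unique extension property if and only if all of its extensions and coextensions are trivial \cite{MS,DM}. This property is preserved by direct sums \cite[Proposition 4.4]{Arv11}.
\item If $\cA$ is irreducible and contains a non-zero compact operator, then the identity is a boundary representation. This is a case of Arveson's boundary theorem \cite[Theorem 2.1.1]{Arv72}.
\item A $*$-representation of $B(\cH)$ is the direct sum of a multiple of the identity and a $*$-representation which annihilates the compact operators \cite[Lemma 3.3]{CH}.
\end{enumerate}

\section{Coextensions and Leech factorization}\label{S:leech}

We begin with a statement about abstract operator algebras. Condition (iii) below is the positivity condition of Agler's hereditary calculus \cite{Agler}.

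\begin{theorem}\label{T:leech}
For an operator algebra $\cA\subset B(\cH)$, the following are equivalent. In \textup{(iii)} and \textup{(iv)}, $F\in M_{n,p}(\cA)$ and $G\in M_{n,q}(\cA)$ range over all matrices with $GG^*\le FF^*$.
\begin{enumerate}[(i)]
\item $\cA$ has the coextension property.
\item Every representation of $\cA$ coextends to a $*$-representation of $B(\cH)$.
\item $\rho(G)\rho(G)^*\le\rho(F)\rho(F)^*$ for every representation $\rho$.
\item $G$ lies in the norm closure of $\{FH:H\in M_{p,q}(\cA),\ \|H\|\le1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (iii) are immediate. If $\rho$ coextends to a $*$-representation $\pi$, then $\rho(F)\rho(F)^*-\rho(G)\rho(G)^*$ is a compression of $\pi(FF^*-GG^*)$. Thus (i) implies (iii).

(iii) $\Rightarrow$ (ii). Let $\cS$ be the operator system spanned by the products $ab^*$ with $a,b\in\cA$. Every element of $M_n(\cS)$ has the form $AB^*$ for matrices $A,B$ over $\cA$. Taking $F=A+B$ and $G=A-B$ in (iii), we find that
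\begin{equation}\label{E:re}
\operatorname{Re}AB^*\ge0\quad\Longrightarrow\quad\operatorname{Re}\rho(A)\rho(B)^*\ge0.
\end{equation}
If $AB^*=0$, we may apply this to $\pm A$ and $\pm iA$, and conclude that $\rho(A)\rho(B)^*=0$. Hence $\psi(ab^*)=\rho(a)\rho(b)^*$ defines a unital self-adjoint linear map on $\cS$, which is completely positive by \eqref{E:re}. Extend $\psi$ to $B(\cH)$ by Arveson's extension theorem. By (D1), a Stinespring dilation of this extension is a coextension of $\rho$.

(iii) $\Rightarrow$ (iv). Fix $\eps>0$ and put $F_\eps=[F\ \ \eps I_n]$. It suffices to show that $G$ lies in the closure of the absolutely convex set
\[
C=\{F_\eps H:H\in M_{p+n,q}(\cA),\ \|H\|\le1\}.
\]
Let $\Lambda$ be a bounded functional on $M_{n,q}(\cA)$ with $|\Lambda|\le1$ on $C$. By the Hahn-Banach theorem, we only need to check that $|\Lambda(G)|\le1$.

The functional $H\mapsto\Lambda(F_\eps H)$ is contractive. Extending it to a matrix algebra over $B(\cH)$, we obtain a $*$-representation $\pi$ of $B(\cH)$ on a space $\cL$, and vectors $\xi\in\cL^q$ and $\eta\in\cL^{p+n}$ of norm at most $1$, such that
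\[
\Lambda(F_\eps H)=\langle\pi(H)\xi,\eta\rangle.
\]
Let $\cR$ be the smallest $\pi(\cA)$-invariant subspace containing the entries of $\xi$, and let $\rho$ be the restriction of $\pi|_\cA$ to $\cR$. After projecting, we may assume that $\eta=(\eta',\eps v)\in\cR^p\oplus\cR^n$. Choosing $H$ with vanishing first block gives $\Lambda(K)=\langle\rho(K)\xi,v\rangle$ for all $K\in M_{n,q}(\cA)$. Choosing $H$ with vanishing second block then gives
\[
\langle\rho(K')\xi,\eta'\rangle=\Lambda(FK')=\langle\rho(K')\xi,\rho(F)^*v\rangle\qquad(K'\in M_{p,q}(\cA)).
\]
The vectors $\rho(K')\xi$ are dense in $\cR^p$, so $\rho(F)^*v=\eta'$. By (iii),
\[
|\Lambda(G)|\le\|\rho(G)^*v\|\le\|\rho(F)^*v\|\le1.\qedhere
\]
\end{proof}

Let us say that $\cA$ has the \emph{Leech property} if in (iv) one can always achieve $G=FH$. The next result completes the proof of Theorem \ref{T:main1}.

\begin{corollary}\label{C:coext}
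Let $\cN\subset H^2_d$ be a non-zero coinvariant subspace, where $d\le\infty$. Then $\cM_\cN$ is weak-$*$ closed and has the Leech property. Consequently, every representation of $\cM_\cN$ coextends to a $*$-representation of $B(\cN)$.
\end{corollary}

\begin{proof}
Let $F,G$ be matrices of multipliers with $n$ rows such that $\dot G\dot G^*\le\dot F\dot F^*$. By coinvariance, the compression of $FF^*-GG^*$ to $\cN^n$ is positive. Let $\Theta$ be as in Theorem \ref{T:MT} and put $\Theta_n=\Theta\otimes I_n$. Given $\eps>0$, a Schur complement shows that for large $c$,
\[
GG^*\le FF^*+\eps^2I+c^2\Theta_n\Theta_n^*.
\]
Theorem \ref{T:BTV} yields contractive multipliers with $G=FH_\eps+\eps H'+c\Theta_nH''$. The last term compresses to $0$, so $\|\dot G-\dot F\dot H_\eps\|\le\eps$. A weak-$*$ cluster point $H$ of $(H_\eps)$ as $\eps\to0$ is a contractive multiplier with $\dot G=\dot F\dot H$.

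Taking $F=1$, we see that the unit ball of $\cM_\cN$ is the image of the unit ball of $\Mult(H^2_d)$, and so is weak-$*$ compact. Thus $\cM_\cN$ is weak-$*$ closed by the Krein-Smulian theorem. The last statement follows from Theorem \ref{T:leech}.
\end{proof}

The coextension theorem \cite[Corollary 5.5]{CH} is now a special case of the following observation.

\begin{corollary}\label{C:radial}
Let $\cH$ be a unitarily invariant space whose multipliers include the polynomials. If $\Mult(\cH)$ has the Leech property, then $A(\cH)$ has the coextension property.
\end{corollary}

\begin{proof}
For $0<r<1$, the function $f_r(z)=f(rz)$ is a Poisson average of rotations of $f$, so $f\mapsto f_r$ is a completely contractive homomorphism of $\Mult(\cH)$. Its range lies in $A(\cH)$, because the homogeneous parts of $f$ have multiplier norm at most $\|f\|$. Moreover, $f_r\to f$ in norm for $f\in A(\cH)$. If $F,G$ have entries in $A(\cH)$ and $G=FH$, then $G_r=F_rH_r$, and hence $FH_r\to G$. Now apply Theorem \ref{T:leech}.
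\end{proof}

Without symmetry, the closure of the polynomials may fail to have the coextension property.

\begin{example}
Let $X\subset\bD$ be the zero set of a Blaschke product $B$, and suppose that $X$ clusters at every point of $\bT$. Let $\cA$ be the closure of the polynomials in $\Mult(H^2|_X)$. The norm of $\cA$ dominates the supremum norm over $\bD$, so evaluation at $\lambda\in\bD\setminus X$ is a representation of $\cA$. However, $z-\lambda$ is invertible on $H^2|_X$, with inverse $(1-B/B(\lambda))/(z-\lambda)$. Hence $\pi(z-\lambda)^*$ is injective for every $*$-representation $\pi$, and the evaluation does not coextend.
\end{example}

\section{Boundary representations for Nevanlinna-Pick quotients}\label{S:envelope}

In this section we prove Theorem \ref{T:main2}, by examining extensions and coextensions of the identity separately. An extension of the identity representation of $\cA\subset B(\cN)$ has the form
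\[
\rho(a)=\begin{bmatrix}a&x(a)\\0&Y(a)\end{bmatrix},
\]
where $x$ is completely contractive and
\begin{equation}\label{E:der}
x(ab)=a\,x(b)+x(a)Y(b).
\end{equation}
We call $x$ the \emph{corner} of the extension.

\begin{lemma}\label{L:corner}
Let $\cA\subset B(\cN)$ be a commutative operator algebra with a cyclic vector $e$. Suppose that $S_1,S_2,\ldots\in\cA$ satisfy $I-\sum_iS_iS_i^*=e\otimes e$. Then $\cA$ is irreducible. If the span of $I,S_1,S_2,\ldots$ has dimension at least three, then the corner of every extension of the identity vanishes on each $S_i$.
\end{lemma}

\begin{proof}
A projection which commutes with $\cA$ commutes with $e\otimes e$. It therefore fixes or annihilates $e$, and is trivial by cyclicity.

The row $(\rho(S_i))_i$ is a contraction. Compressing to $\cN$ gives $\sum_ix(S_i)x(S_i)^*\le e\otimes e$, so each $x(S_i)$ has range in $\bC e$. Fix a vector $v$ and write $x(S_i)v=\lambda_ie$. Since $x(S_iS_j)=x(S_jS_i)$, formula \eqref{E:der} shows that $(\lambda_jS_i-\lambda_iS_j)e\in\bC e$. A cyclic vector for a commutative algebra is separating, so $\lambda_jS_i-\lambda_iS_j$ is a scalar. If some $\lambda_j$ were non-zero, then every $S_i$ would lie in the span of $I$ and $S_j$.
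\end{proof}

For the rest of the section, we fix a non-zero coinvariant subspace $\cN\subset H^2_d\subset\cF_d$, where $d\le\infty$. We write $\dot f$ also for the compression of $f\in\fL_d$, and put $S_i=\dot L_i$ and $e=P_\cN\Omega$. The vector $e$ is cyclic for the polynomials in the $S_i$. With the usual notation for words $w$, we have
\begin{equation}\label{E:pure}
I-\sum_iS_iS_i^*=e\otimes e,\qquad\lim_{n\to\infty}\sum_{|w|=n}\|S_w^*h\|^2=0\quad(h\in\cN).
\end{equation}
Lemma \ref{L:corner} controls the corner on the $S_i$. As representations need not be weak-$*$ continuous, more work is required to reach all of $\cM_\cN$.

\begin{proposition}\label{P:ext}
If the span of $I,S_1,S_2,\ldots$ has dimension at least three, then every extension of the identity representation of $\cM_\cN$ is trivial.
\end{proposition}

\begin{proof}
We regard $x$ and $Y$ as maps on $\fL_d$ by composing with the compression. By Lemma \ref{L:corner}, $x(L_i)=0$. Since $\cM_\cN$ is commutative, \eqref{E:der} gives
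\begin{equation}\label{E:inter}
S_ix(f)=x(L_if)=x(fL_i)=x(f)Y(L_i)\qquad(f\in\fL_d).
\end{equation}

Let $g\in\fL_d$ be a contraction with no constant term, and let $g_{(m)}$ be as in \eqref{E:tail}. The row $[L_1\ \cdots\ L_m\ \ g_{(m)}]$ is a contraction, so
\[
x(g_{(m)})x(g_{(m)})^*\le I-\sum_{i\le m}S_iS_i^*.
\]
Hence the subspace $\cN_0=\{h\in\cN:x(g_{(m)})^*h\to0\}$ contains $\cN\ominus\bC e$. By \eqref{E:inter}, it is invariant under every $S_i^*$. If $\cN_0\neq\cN$, then $\bC e$ is invariant under every $S_i$ and $\dim\cN=1$, contrary to our assumption. Thus $\cN_0=\cN$. By \eqref{E:tail}, \eqref{E:inter} and scaling, we obtain
\begin{equation}\label{E:rec}
x(g)^*h=\sum_ix(L_i^*g)^*S_i^*h\qquad(h\in\cN)
\end{equation}
for every $g\in\fL_d$ with no constant term.

This formula has two consequences. First, induction on the degree shows that $x$ vanishes on all homogeneous elements of $\fL_d$. Second, if $g$ has no terms of degree less than $n$, then we may apply \eqref{E:rec} $n$ times. This exhibits $x(g)^*h$ as a limit of finite sums of the vectors $x(L_w^*g)^*S_w^*h$, over distinct words $w$ of length $n$. The column $(L_w^*g)_{|w|=n}$ has norm at most $\|g\|$, and $x$ is completely contractive. Therefore
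\[
\|x(g)^*h\|^2\le\|g\|^2\sum_{|w|=n}\|S_w^*h\|^2.
\]

Finally, let $f\in\fL_d$ be arbitrary. The $n$-th de la Vall\'ee Poussin mean $p$ of its homogeneous expansion is a finite sum of homogeneous elements, has norm at most $3\|f\|$, and agrees with $f$ in degrees less than $n$. Thus $x(f)=x(f-p)$, and
\[
\|x(f)^*h\|^2\le16\|f\|^2\sum_{|w|=n}\|S_w^*h\|^2.
\]
Letting $n\to\infty$ and using \eqref{E:pure}, we conclude that $x(f)=0$.
\end{proof}

The next proof uses a factorization of Aleman, Hartz, McCarthy and Richter \cite{AHMR}. We recall its derivation in the case that we need.

\begin{proposition}\label{P:coext}
Every coextension of the identity representation of $\cM_\cN$ is trivial.
\end{proposition}

\begin{proof}
Let $\rho$ be a coextension on $\cL\supset\cN$. Dilate the representation $f\mapsto\rho(\dot f)$ of $\fL_d$ to a $*$-representation $\pi$ of $B(\cF_d)$. Let $\sigma$ be the restriction of $\pi|_{\fL_d}$ to the smallest invariant subspace $\cR$ containing $\cL$. For $f,g\in\fL_d$, we have
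\[
P_\cL\sigma(f)=\rho(\dot f)P_\cL,\qquad\sigma(f)^*|_\cN=f^*|_\cN,\qquad\sigma(f)^*\sigma(g)=P_\cR\pi(f^*g)|_\cR.
\]
In particular, the operators $Q_m=I-\sum_{i\le m}\sigma(L_i)\sigma(L_i)^*$ are projections. They decrease to a projection $Q$ whose compression to $\cN$ is $e\otimes e$. Hence $\xi=Qe/\|e\|^2$ is a unit vector with $P_\cN\xi=e$.

Suppose that $g\in\fL_d$ has no constant term. For $i\le m$ we have $\sigma(L_i)^*Q_m=0$ and $\sigma(g_{(m)})^*\sigma(L_i)=0$. So \eqref{E:tail} gives
\[
\sigma(g)^*Q_me=\sigma(g_{(m)})^*Q_me=\sigma(g_{(m)})^*e=g_{(m)}^*e\to0.
\]
Thus $\sigma(g)^*\xi=0$.

Put $u=P_\cL\xi$. We claim that
\begin{equation}\label{E:bound}
\|\rho(\dot f)u\|\le\|f\|_{H^2_d}\qquad(f\in\Mult(H^2_d)).
\end{equation}
Assume that $\|f\|_{H^2_d}=1$, and let $z$ denote the row of coordinate multipliers. Then $ff^*-(fz)(fz)^*=f\otimes f\le I$. By Theorem \ref{T:BTV}, there is a contractive column $(\varphi,\Psi_0)$ with $f=\varphi+fz\Psi_0$. Put $\psi=z\Psi_0$. The column $(\varphi,\psi)$ is contractive, $\psi(0)=0$ and $f(1-\psi)=\varphi$. Lift this column to a contractive column over $\fL_d$, and let $(\Phi,\Psi)$ be the image of the lift under $\sigma$. Then
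\[
\Phi^*\Phi+\Psi^*\Psi\le I,\qquad\Psi^*\xi=0,\qquad\rho(\dot f)P_\cL(I-\Psi)=P_\cL\Phi.
\]
For $0<r<1$, let $\eta_r=(I-r\Psi)^{-1}\xi$. The decomposition $\eta_r=\xi+r\Psi\eta_r$ is orthogonal, so
\[
\|\Phi\eta_r\|^2\le\|\eta_r\|^2-r^2\|\Psi\eta_r\|^2=1.
\]
Since $\xi$ is orthogonal to the fixed vectors of $\Psi$, the mean ergodic theorem shows that $(1-r)\eta_r\to0$ as $r\to1$. Hence $(I-\Psi)\eta_r=\xi-(1-r)\Psi\eta_r\to\xi$, and $\rho(\dot f)u=\lim_rP_\cL\Phi\eta_r$. This proves \eqref{E:bound}.

The left-hand side of \eqref{E:bound} does not change if we add to $f$ a multiplier in $H^2_d\ominus\cN$. By the remark after Theorem \ref{T:MT}, it follows that $\|\rho(\dot f)u\|\le\|P_\cN f\|$. On the other hand, $P_\cN\rho(\dot f)u=\dot fe=P_\cN f$. Therefore $\rho(\dot f)u=\dot fe$ for all $f$. These vectors form a dense subspace of $\cN$ which is invariant under $\rho$, so $\cN$ is reducing.
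\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
The algebra $\cM_\cN$ is irreducible by Lemma \ref{L:corner}. If the span of $I,S_1,S_2,\ldots$ has dimension at least three, the result follows from (D2) and Propositions \ref{P:ext} and \ref{P:coext}. If the dimension is one, then $\cN=\bC e$ and there is nothing to prove.

In the remaining case, $S_i=\alpha_iT+\beta_iI$ for a non-scalar $T\in\cM_\cN$. Since $\sum_i|\langle S_ih,h'\rangle|^2<\infty$ for all $h,h'\in\cN$, the sequences $\alpha$ and $\beta$ are square summable. Adding a scalar to $T$, we may assume that $\alpha\perp\beta$. Then $\|\alpha\|^2TT^*+\|\beta\|^2I\le I$, so $\|\beta\|<1$. After scaling $T$, we have $c:=\|\alpha\|^2=1-\|\beta\|^2$, and so
\[
\sum_iS_iXS_i^*=c\,TXT^*+(1-c)X\qquad(X\in B(\cN)).
\]
Taking $X=I$ shows that $T$ is a contraction and that $I-TT^*$ has rank one. The strong limit of $T^nT^{*n}$ is a fixed point of the displayed map, so it vanishes by \eqref{E:pure}.

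Consequently, $T$ is unitarily equivalent either to the shift on $H^2(\bD)$, or to its compression to $H^2\ominus\theta H^2$ for a non-constant inner function $\theta$. In both cases the commutant of $T$ is $H^\infty(T)$ \cite{Sarason}. As $\cM_\cN$ is commutative, weak-$*$ closed and contains $T$, it equals $H^\infty(T)$. The first case is the stated exception. In the second, $H^\infty(T)$ contains a non-zero compact operator by a theorem of Nordgren \cite{Nordgren}, and (D3) applies.
\end{proof}

The exception is genuine, since the $C^*$-envelope of $H^\infty(\bD)$ is commutative.

\section{Dilations and hyperrigidity for unitarily invariant spaces}\label{S:ui}

Throughout this section, $\cH$ is a unitarily invariant complete Nevanlinna-Pick space on $\bB_d$, $\cI$ is a proper homogeneous ideal, and $S=(S_1,\ldots,S_d)$ is the compression of $M_z$ to $\cH_\cI$. Such spaces can be far from regular.

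\begin{example}
Let $b_1=1/2$ and $b_{m_j}=2^{-j-1}$ for a sequence $1<m_1<m_2<\cdots$, and let all other $b_n$ vanish. Then $\sum b_n=1$, so $a_n\le1$ and $\sum a_n=\infty$. For $n<m_j$, the number $a_n$ is determined by the earlier $b_i$, whose sum is less than $1$. On their own, those $b_i$ generate a summable sequence $(a_n)$. We may thus choose $m_j$ inductively so that $a_{m_j-1}\le4^{-j}$. Since $a_{m_j}\ge b_{m_j}$, we get $a_{m_j-1}/a_{m_j}\to0$.
\end{example}

In \cite{CH}, regularity is used to describe $C^*(A(\cH_\cI))$ modulo the compact operators. We replace that description with a fact about the renewal equation. It is a case of Shanbhag's lemma \cite{Shanbhag}, and we include the short proof.

\begin{lemma}\label{L:renewal}
Let $(u_m)_{m\ge0}$ be non-negative numbers with $u_m=\sum_{n\ge1}b_nu_{m+n}$ for all $m$. Then $(u_m)$ is constant, and it is zero if $\sum b_n<1$.
\end{lemma}

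\begin{proof}
We have $u_{m+1}\le u_m/b_1$. If one term vanishes, then so do all later terms, and then all earlier ones. We may therefore assume that $u_m>0$ for all $m$.

Let $c=\sup_mu_{m+1}/u_m$. The non-negative sequence $v_m=cu_m-u_{m+1}$ solves the same equation, so $v_{m+n}\le b_1^{-n}v_m$. Choose $(m_j)$ with $v_{m_j}/u_{m_j}\to0$. By induction, $u_{m_j+n}/u_{m_j}\to c^n$ for every $n$. Fatou's lemma gives $\sum b_nc^n\le1$, so $c\le1$ by \eqref{E:b}. Thus $(u_m)$ is non-increasing, and $u_m\le(\sum b_n)u_{m+1}\le u_{m+1}\le u_m$. Both assertions follow.
\end{proof}

\begin{theorem}\label{T:dilation}
For a commuting tuple $T$ on a Hilbert space $\cE$, the following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is annihilated by $\cI$ and $1/k(T,T^*)\ge0$.
\item $T$ coextends to $S^{(\kappa)}\oplus U$, for a cardinal $\kappa$ and a spherical unitary $U$ annihilated by $\cI$.
\item $T$ dilates to a tuple as in \textup{(ii)}.
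\end{enumerate}
If $\sum a_n<\infty$, then the summand $U$ may be omitted.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). The tuples $S$ and $U$ satisfy (i), and (i) passes to direct sums and from a dilation to the original tuple. Hence (iii) implies (i).

Assume (i). We start with the usual construction; compare \cite{MV,AE}. Put $\Sigma(X)=\sum_jT_jXT_j^*$ and
\[
\Gamma(X)=\sum_\alpha q_\alpha(T)Xq_\alpha(T)^*=\sum_{n\ge1}b_n\Sigma^n(X).
\]
The map $\Gamma$ is normal, completely positive and contractive. Let $D=(I-\Gamma(I))^{1/2}$, and let $Q$ be the strong limit of the decreasing sequence $\Gamma^m(I)$. Then $\Gamma(Q)=Q$. Rearranging a series of positive terms gives
\[
I-Q=\sum_{m\ge0}\Gamma^m(D^2)=\sum_{n\ge0}a_n\Sigma^n(D^2).
\]
Therefore
\[
V_1h=\sum_\alpha a_{|\alpha|}\binom{|\alpha|}{\alpha}z^\alpha\otimes DT^{*\alpha}h
\]
defines an operator $V_1:\cE\to\cH\otimes\cE$ with $V_1^*V_1=I-Q$. For each polynomial $p$ we have $V_1^*(p\otimes h)=p(T)Dh$. So the range of $V_1$ lies in $\cH_\cI\otimes\cE$, and $V_1T_j^*=(S_j^*\otimes I)V_1$.

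For $h\in\cE$, the sequence $u_m=\langle\Sigma^m(Q)h,h\rangle$ satisfies the hypothesis of Lemma \ref{L:renewal}. Hence $\Sigma(Q)=Q$, and $Q=0$ if $\sum a_n<\infty$. It follows that $W_jQ^{1/2}h=Q^{1/2}T_j^*h$ defines commuting operators on the closed range of $Q^{1/2}$ with $\sum W_j^*W_j=I$. By Athavale's theorem \cite{Athavale}, any such tuple extends to a spherical unitary, which we denote by $U^*$. The subspace $\bigcap_{p\in\cI}\ker p(U)^*$ reduces $U$ and contains the range of $Q^{1/2}$, so we may assume that $\cI$ annihilates $U$. The isometry $h\mapsto V_1h\oplus Q^{1/2}h$ gives the required coextension.
\end{proof}

We can now list all representations with the unique extension property.

\begin{theorem}\label{T:uep}
Suppose that $\cH_\cI$ is not the Hardy space. A representation $\rho$ of $A(\cH_\cI)$ has the unique extension property if and only if $\rho(S)$ is unitarily equivalent to $S^{(\kappa)}\oplus U$, where $U$ is a spherical unitary annihilated by $\cI$ which is absent if $\sum a_n<\infty$.

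In particular, the boundary representations are as listed in Theorem \ref{T:main3}\textup{(b)}, and $C^*_e(A(\cH_\cI))=C^*(A(\cH_\cI))$.
\end{theorem}

\begin{proof}
We first treat the identity representation. By \eqref{E:defect}, Lemma \ref{L:corner} applies to the operators $q_\alpha(S)$, so $A(\cH_\cI)$ is irreducible. If $\dim\cH_\cI<\infty$, we use (D3). Assume then that $\dim\cH_\cI=\infty$, so that every graded piece of $\bC[z]/\cI\cong\bC[S]$ is non-zero.

The span of $I$ and the $q_\alpha(S)$ contains the pieces of degree $0$ and $1$, and the piece of degree $n$ whenever $b_n>0$. If it had dimension at most two, then $\bC[z]/\cI$ would be a polynomial ring in one variable and $b_n$ would vanish for $n\ge2$. Then $b_1=1$ by \eqref{E:b}, and $\cH_\cI$ would be the Hardy space. So the corner of any extension of the identity vanishes on the $q_\alpha(S)$. These generate $A(\cH_\cI)$, and the extension is trivial by \eqref{E:der}.

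Next, let $R$ be the image of $S$ under a coextension of the identity. By Theorem \ref{T:dilation}, $R$ coextends to some $S^{(\kappa)}\oplus U$. The vector $1\in\cH_\cI$ is annihilated by each $R_j^*$, so in the larger space it has the form $(1\otimes v)\oplus0$ for a unit vector $v$. Hence $\|p(R)1\|\le\|p(S)1\|$ for all polynomials $p$. Since the projection of $p(R)1$ onto $\cH_\cI$ is $p(S)1$, the two vectors are equal. Thus $\cH_\cI$ is invariant under $R$. By (D2), the identity has the unique extension property.

When $\sum a_n=\infty$, spherical unitaries annihilated by $\cI$ have the unique extension property by \cite[Proposition 8.5]{CH}, which does not assume regularity. Taking direct sums proves sufficiency.

Conversely, if $\rho$ has the unique extension property, then (D2) and Theorem \ref{T:dilation} show that $\rho(S)$ is a direct summand of a tuple $S^{(\kappa)}\oplus U$ of the stated form. For this tuple, the operator $Q$ from the previous proof is $0\oplus I$, so every reducing projection respects the decomposition. As $S$ is irreducible, the summand is again of the stated form.
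\end{proof}

\begin{theorem}\label{T:hyper}
Suppose that $\dim\cH_\cI=\infty$. Then $A(\cH_\cI)$ is hyperrigid if and only if $\cH$ is regular, $\sum a_n=\infty$ and $\cH_\cI$ is not the Hardy space.
\end{theorem}

\begin{proof}
By \cite{BD,DFT}, the compression of $M_z$ to $H^2_d\ominus\cI$ is essentially normal for every homogeneous ideal $\cI$. Given this, sufficiency is \cite[Theorem 8.9]{CH}.

Suppose that $A(\cH_\cI)$ is hyperrigid. Then $\cH_\cI$ is not the Hardy space, because the shift has a non-trivial unitary extension. By the Nullstellensatz, $V(\cI)$ meets the sphere. After a unitary change of variables, we may assume that it contains $(1,0,\ldots,0)$. The orthonormal vectors $e_m=\sqrt{a_m}z_1^m$ then lie in $\cH_\cI$. With $t_m=\sqrt{a_m/a_{m+1}}\le\|S_1\|$, we have $S_1e_m=t_me_{m+1}$ and $S_1^*e_{m+1}=t_me_m$, while
\[
S_j^*e_m=0,\qquad\|S_je_m\|\le t_m/\sqrt{m+1}\qquad(j\ge2).
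\]

Let $t$ be a limit point of $(t_m)$. Choose $m_i\to\infty$ such that $\tau_n=\lim_it_{m_i+n}$ exists for every $n\in\bZ$ and $\tau_0=t$. Let $W$ be the bilateral shift on $\ell^2(\bZ)$ with weights $(\tau_n)$. On finitely supported vectors, the maps $\delta_n\mapsto e_{m_i+n}$ are eventually isometric. They asymptotically intertwine $(W,0,\ldots,0)$ with $S$, and likewise for the adjoints. Hence $S\mapsto(W,0,\ldots,0)$ extends to a $*$-representation of $C^*(A(\cH_\cI))$. By hyperrigidity and Theorem \ref{T:uep}, the tuple $(W,0,\ldots,0)$ is unitarily equivalent to some $S^{(\kappa)}\oplus U$, and $U_1$ must be unitary.

Suppose that $\kappa\ne0$. Then $S_j=0$ for $j\ge2$, so the $e_m$ span $\cH_\cI$ and $S_1$ is injective. Thus $W$ is injective, and none of its weights vanish. But then $W^*$ is injective as well, which contradicts $S_1^*1=0$.

So $\kappa=0$ and $W$ is unitary, whence $t=1$. This shows that $\cH$ is regular. Finally, the summand $U$ is present, so $\sum a_n=\infty$ by Theorem \ref{T:uep}.
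\end{proof}

\section{Necessity of the Nevanlinna-Pick property}\label{S:nec}

As in \cite[Section 9]{CH}, we test the coextension property on functions vanishing at a point. Let $\cH$ be a reproducing kernel Hilbert space on $X$ with $k_{x_0}=1$, and let $\cA\subset\Mult(\cH)$ have the coextension property. Consider the representation of $\cA$ by restriction to $\cH_0=\{h\in\cH:h(x_0)=0\}$. Each $k_y-1\in\cH_0$ satisfies $(f|_{\cH_0})^*(k_y-1)=\ol{f(y)}(k_y-1)$.

By Theorem \ref{T:leech} and (D4), this representation coextends to $f\mapsto(f\otimes I_\cE)\oplus\tau(f)$, where $\tau$ is a $*$-representation of $B(\cH)$ which annihilates the compact operators. Write the image of $k_y-1$ in the larger space as $\zeta_y\oplus\xi_y$. Then
\begin{equation}\label{E:eigen}
(f\otimes I)^*\zeta_y=\ol{f(y)}\zeta_y,\qquad\tau(f)^*\xi_y=\ol{f(y)}\xi_y\qquad(f\in\cA).
\end{equation}
Call $y$ \emph{good} if $\xi_y=0$ and $\zeta_y=k_y\otimes\gamma_y$ for some $\gamma_y\in\cE$. For good points $x$ and $y$,
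\[
k(x,y)-1=k(x,y)\langle\gamma_y,\gamma_x\rangle.
\]
Hence, on the set of good points, $k$ does not vanish and $1-1/k$ is positive semi-definite. This gives a converse to Theorem \ref{T:main1} which requires no symmetry.

\begin{proposition}\label{P:fredholm}
In this setting, let $Y$ be the set of points $y$ for which some finite row $F$ over $\cA$ has range $\{h\in\cH:h(y)=0\}$. Then $k$ does not vanish on $Y\times Y$, and $1-1/k$ is positive semi-definite there. In particular, if $Y=X$ and $\cH$ is irreducible, then $\cH$ is a complete Nevanlinna-Pick space.
\end{proposition}

\begin{proof}
Let $y\in Y$, with associated row $F$. Then $F(y)=0$ and $\ker F^*=\bC k_y$, so \eqref{E:eigen} gives $\zeta_y\in k_y\otimes\cE$. Moreover, $FF^*$ is Fredholm, so $\tau(FF^*)$ is invertible and $\xi_y=0$. Thus $y$ is good. The last statement follows from \cite[Theorem 7.31]{AM02}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main4}\textup{(a)}]
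Sufficiency follows from Corollaries \ref{C:coext} and \ref{C:radial}. For necessity, we apply the preceding discussion to $A(\cH)$ with $x_0=0$.

Suppose first that $d=1$ and $\inf a_n/a_{n+1}>0$. Then $M_z$ is bounded below and its range has codimension one. The same holds for $M_z-y$ when $|y|$ is small, and the range must then be $\{h:h(y)=0\}$. By Proposition \ref{P:fredholm}, $1-1/k$ is positive semi-definite on a disc about the origin. Therefore $b_n\ge0$ for all $n$.

Now let $d\ge2$. We show that every point is good. Since the polynomials are dense in $\cH$, the joint eigenspace of $M_z^*$ at $\ol y$ is $\bC k_y$. So $\zeta_y\in k_y\otimes\cE$, and it remains to prove that $\xi_y=0$.

For linear forms $\ell$ and $m$, consider
\[
K=M_\ell^*M_\ell M_m^*-M_m^*M_\ell M_\ell^*.
\]
Identify $H^2_d$ with $\cH$ by the unitary which multiplies homogeneous polynomials of degree $n$ by $\sqrt{a_n}$. On degree $n+1$, the operator $K$ becomes $(a_n/a_{n+1})^{3/2}$ times the corresponding operator on $H^2_d$. The latter is compact, because $M_z$ is essentially normal on $H^2_d$ \cite[Proposition 5.3]{Arv98}. The ratios are bounded by $\|M_{z_1}\|^2$, so $K$ is compact. Thus $A=\tau(M_\ell)$ and $B=\tau(M_m)$ satisfy $A^*AB^*=B^*AA^*$.

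Let $y,y'\in\bB_d$ be linearly independent. Choose the forms so that $\ell(y)=0$ and $\ell(y')=m(y)=1$. By \eqref{E:eigen},
\[
A^*A\xi_y=A^*AB^*\xi_y=B^*AA^*\xi_y=0.
\]
Hence $A\xi_y=0$, and $\langle\xi_y,\xi_{y'}\rangle=\langle\xi_y,A^*\xi_{y'}\rangle=0$. The map $y\mapsto\xi_y$ is norm continuous. As $d\ge2$, we may let $y'$ tend to $y$, and we obtain $\xi_y=0$ for all $y\ne0$. Also $\xi_0=0$, since $k_0-1=0$. So $1-1/k$ is positive semi-definite on $\bB_d$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main4}\textup{(b)}]
Let $d=1$ and define
\[
a_n=j!\qquad\text{for }j^2\le n<(j+1)^2,\quad j=0,1,2,\ldots.
\]
The series $\sum a_nt^n$ has radius of convergence $1$. The sequence begins with $1,1,1,1,2,2$, which gives $b_1=1$, $b_2=b_3=0$, $b_4=1$ and $b_5=-1$. So $\cH$ is not a complete Nevanlinna-Pick space. Since $(a_n)$ is non-decreasing, the kernel $(1-z\ol w)k(z,w)$ is positive semi-definite. By the Schur product theorem, $\Mult(\cH)=H^\infty(\bD)$ completely isometrically.

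We claim that $\Mult(\cH)$ has the Leech property. Write $T_f$ for multiplication by $f=\sum f_nz^n\in H^\infty(\bD)$ on $H^2(\bD)$. In the orthonormal basis $e_n=\sqrt{a_n}z^n$ of $\cH$,
\[
M_f^*e_n=\sum_{i\le n}\ol{f_{n-i}}\sqrt{a_i/a_n}\,e_i.
\]
Let $V_j:H^2(\bD)\to\cH$ be the isometry with $V_jz^n=e_{j^2+n}$. The sequence $(a_n)$ equals $j!$ for $j^2\le n\le j^2+2j$, and is at most $(j-1)!$ for $n<j^2$. Hence, for a polynomial $p$ of degree at most $2j$,
\[
\|M_f^*V_jp-V_jT_f^*p\|\le j^{-1/2}\|f\|_\infty\|p\|.
\]
It follows that $\|M_F^*V_jp\|\to\|T_F^*p\|$ for every matrix $F$ over $H^\infty(\bD)$ and every vector $p$ of polynomials. Thus $M_GM_G^*\le M_FM_F^*$ implies $T_GT_G^*\le T_FT_F^*$. Theorem \ref{T:BTV} for $H^2(\bD)$ then gives $G=FH$ with $\|H\|_\infty\le1$, as claimed.

By Theorem \ref{T:leech} and Corollary \ref{C:radial}, both $\Mult(\cH)$ and $A(\cH)$ have the coextension property.
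\end{proof}

\end{document}
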